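\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newcounter{Universal}[section]
\renewcommand{\theUniversal}{\thesection.\arabic{Universal}}
\newenvironment{Stmt}[1]{\refstepcounter{Universal}\par\vspace{0.4cm}
\noindent\textbf{(\theUniversal)}\ \textsc{#1:}\ \itshape}{\par\vspace{0.4cm}}
\newenvironment{Pf}[1][Proof]{\par\noindent\textsc{#1:}\ }
{\quad$\blacksquare$\par\vspace{0.4cm}}

\title{On divisibilities of symplectic first Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Smith's theorem that, for every $n$, some
closed simply connected four-manifold carries $n$ symplectic forms whose first
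Chern classes all have different divisibilities. Our manifold is a homotopy
$K3$ surface, the forms are given by a single formula, and the divisibilities
are $4,8,\ldots,4n$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper gives a direct construction of four-manifolds with many
inequivalent symplectic forms. For a closed simply connected four-manifold
$X$, let $\M(X)$ be the quotient of the space of symplectic forms by the full
diffeomorphism group.

\begin{Stmt}{Definition}
The \emph{divisibility} of a non-zero class in the free abelian group
$H^2(X;\Z)$ is the largest integer which divides it.
\end{Stmt}

\noindent The divisibility of $c_1(\omega)$ does not change when $\omega$ is
deformed or is pulled back by a diffeomorphism, so it is constant on each
component of $\M(X)$. Smith \cite[Theorem 1.2]{Smith} showed that for every
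$n\geq 2$ there is an $X$ on which it takes at least $n$ values. We prove his
theorem in the following more precise form.

\begin{Stmt}{Theorem}\label{main}
For every $n\geq 2$ there is a closed simply connected four-manifold $X$ with
symplectic forms $\omega_1,\ldots,\omega_n$, all inducing the same
orientation, such that $c_1(\omega_k)$ has divisibility exactly $4k$. Hence
$\M(X)$ has at least $n$ components. Moreover, $X$ is homotopy equivalent to
the $K3$ surface.
\end{Stmt}

\noindent We first describe the earlier work and what we take from it.

\vspace{0.2cm}

\noindent $\bullet$ \textbf{Earlier constructions:}
The first inequivalent forms in dimension four were found by McMullen and
Taubes \cite{MT}, who told them apart with Seiberg--Witten invariants. Smith
varied their construction so that divisibility suffices. He sums $\T^4$ with
rational elliptic surfaces $E(1)$ along homologically dependent tori, and
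perturbs a Lagrangian torus to be symplectic with either orientation. The idea
of changing $c_1$ by changing the symplectic orientations of the surgery tori
comes from these two papers. Hamilton \cite{Hamilton} obtained further
examples distinguished by divisibility, using Lagrangian tori in elliptic
surfaces, fibre sums and knot surgery. Vidussi \cite{Vidussi} built homotopy
$K3$ surfaces with $n$ inequivalent forms from graph links. He proves
inequivalence by gauge theory, and also remarks on divisibility. His examples
are the closest to ours: their symplectic structures already correspond to the
sectors cut out of a plane by $2n$ lines.

\vspace{0.2cm}

\noindent $\bullet$ \textbf{Knot surgery:}
We use one operation, the knot surgery of Fintushel and Stern \cite{FS}, with
the trefoil as the knot. We apply it to flat tori in a Kummer surface, a
setting familiar from \cite{GM,CK}. It is known, by way of symplectic sums,
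that surgery with a fibred knot along a symplectic torus gives a symplectic
manifold, and the effect on $c_1$ is also known \cite{FS}. We prove the case we
need directly, by applying Thurston's argument for surface bundles
\cite{Thurston} to the classical degree one map from a knot exterior to a
solid torus.

\vspace{0.2cm}

\noindent The main point of the proof is the choice of tori. Suppose that $2n$
parallel copies of a torus $T$ could be given symplectic orientations
independently. With $n+k$ positive and $n-k$ negative, their total class would
be $2k[T]$, and different $k$ would give different divisibilities. The passage
from two forms to $n$ is sketched in this spirit in \cite{Smith}. However,
parallel tori have equal symplectic areas, so a form on the ambient manifold
orients them all alike. We therefore use tori which are \emph{parallel only
modulo $N$}, in classes
$$A+NB,\quad A+2NB,\quad\ldots,\quad A+2nNB,\qquad N=2\cdot n!.$$
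These have distinct slopes, so rotating the symplectic form reverses them one
at a time. Modulo $N$ they all equal $A$, so the count above still computes
the divisibility.

The resulting proof treats all $n$ at once. The smooth manifold is built before
any form is chosen, so there are no gluings to compare and no diffeomorphisms
to extend over $E(1)$. The forms are written down, without the symplectic sum
theorem or the perturbation of Lagrangian tori from \cite{Gompf}. Their Chern
classes are pulled back from the Kummer surface, so there is no need to study
the homology of a fibre sum or its rim tori. Apart from basic algebraic
topology, we quote only textbook facts about the trefoil and the Kummer
surface. These are stated at the start of Sections 2 and 3 respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Trefoil surgeries}

Let $E$ be the exterior of the trefoil knot in $\sss^3$. We use the following
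standard facts (see \cite{Rolfsen}). As for any knot, $E$ has the homology of
a circle and $\pi_1(E)$ is normally generated by a meridian. Moreover $E$ is
the mapping torus of a product $h$ of two Dehn twists on a genus one surface
$\Sigma$ with one boundary circle, and the points of $\partial\Sigma$ sweep
out meridians. Since a Dehn twist is a shear of an annulus, we may take $h$ to
preserve an area form $\alpha$. We also take it to be the identity on a collar
$[0,1]\times\sss^1$ of the boundary. The collar has co-ordinates $(r,\theta)$,
with $\partial\Sigma=\{r=1\}$ and with $dr\wedge d\theta$ a positive multiple
of $\alpha$.

Put $W=\sss^1\times E$. This is a bundle $p:W\to\T^2$ with fibre $\Sigma$, in
which the collars form a product $\T^2\times[0,1]\times\sss^1$. The second
circle of $\T^2$ is the meridian direction. Let $Z\subset W$ be the compact set
obtained by deleting $\{0<r\leq1\}$, and let $D\subset\C$ be the closed unit
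disc. Define a smooth map $f:W\to D$ by
$$f=\exp(1-1/r+i\theta)\ \text{ on }W\setminus Z,\qquad f=0\ \text{ on }Z.$$
Then $df=0$ at every point of $Z$, and $q=(p,f):W\to\T^2\times D$ restricts to
an orientation-preserving diffeomorphism from $W\setminus Z$ to
$\T^2\times(D\setminus0)$.

Multiply $\alpha$ by a non-negative cut-off function which vanishes near
$\partial\Sigma$ and equals $1$ outside $\{r>1/2\}$. The result is an
$h$-invariant $2$-form on $\Sigma$, so it defines a closed $2$-form $\eta$ on
$W$ with $\eta\wedge\eta=0$. This form vanishes near $\partial W$. Its
restriction to the fibres is non-negative everywhere, and positive at points
of $Z$.

\vspace{0.2cm}

\noindent Now let $Y$ be a closed connected oriented four-manifold, with
finitely many disjoint orientation-preserving embeddings of $\T^2\times D$.
Write $T_j$ for the oriented core tori and $D_j$ for one normal disc
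$\{pt\}\times D$ to each. Delete the $T_j$ and attach copies $W_j$ of $W$,
using $q$ to identify $W_j\setminus Z_j$ with the punctured neighbourhood of
$T_j$. We call the resulting closed oriented manifold $X$ the \emph{trefoil
surgery} of $Y$. The maps $q$ extend by the identity to a smooth map
$$q:X\longrightarrow Y$$
of degree one, and the copies $\eta_j$ of $\eta$ extend by zero to $X$.

For $c\in H^2(Y;\Z)$ we have $q_*(q^*c\cap[X])=c\cap[Y]$. Thus $q^*$ has a left
inverse, and so \emph{an integer divides $q^*c$ if and only if it divides
$c$}. From now on we identify $H_2(Y;\Z)$ with $H^2(Y;\Z)$ by Poincar\'e
duality.

\begin{Stmt}{Proposition}\label{surgery}
Let $\omega$ be a symplectic form on $Y$ with $\omega^2>0$. Suppose there are
signs $\eps_j=\pm1$ such that $\eps_j\omega$ is positive on $T_j$ and on
$D_j$. Then for small $\delta>0$ the form
$$\tilde\omega\ =\ q^*\omega+\delta\sum_j\eps_j\eta_j$$
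is symplectic on $X$, with $\tilde\omega^2>0$, and
$$c_1(\tilde\omega)\ =\ q^*\Big(c_1(\omega)-2\sum_j\eps_j[T_j]\Big).$$
\end{Stmt}

\begin{Pf}
The form is closed, and it equals $\omega$ outside the $W_j$. On $W_j$,
$$\tilde\omega^2\ =\ q^*(\omega^2)+2\delta\,q^*(\eps_j\omega)\wedge\eta_j.$$
The first term is non-negative, and positive off $Z_j$. At points of $Z_j$ we
have $f=0$ and $df=0$, so $q^*(\eps_j\omega)=p^*(\eps_j\omega|_{T_j})$. The
second term is therefore positive on $Z_j$, and hence on an open neighbourhood
of $Z_j$ independent of $\delta$. On the compact complement of this
neighbourhood the first term dominates once $\delta$ is small. So
$\tilde\omega^2>0$.

Outside the interiors of the $W_j$, the derivative $dq$ identifies the
symplectic vector bundles $(TX,\tilde\omega)$ and $q^*(TY,\omega)$. Hence
$c_1(\tilde\omega)-q^*c_1(\omega)$ is the image of a sum of relative Chern
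classes, one in each group
$$H^2(W_j,\partial W_j)\ \cong\ H_2(\sss^1\times E)\ \cong\ \Z.$$
The pullback of the Thom class of $T_j$ takes the value $1$ on the fibre
$\Sigma=q^{-1}(D_j)$. It therefore generates this group, and its image in
$H^2(X)$ is $q^*[T_j]$. It remains to show that the relative Chern class takes
the value $-2\eps_j$ on $\Sigma$.

The form $\eps_j\tilde\omega|_\Sigma=f^*(\eps_j\omega|_{D_j})+
\delta\eta_j|_\Sigma$ is positive. So, over $\Sigma$, both $T\Sigma\subset TX$
and $f^*TD\subset q^*TY$ are symplectic subbundles, and each has $\eps_j$
times its usual orientation. Both quotient bundles are $p^*T\T^2$, and $dq$
induces the identity between them over all of $\Sigma$, so they contribute
nothing. The value we want is thus the difference of the Euler numbers of the
two subbundles, relative to the boundary section $\partial/\partial\theta$.
Since $f:\Sigma\to D$ has degree one, the Poincar\'e--Hopf theorem gives
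$\eps_j\big(\chi(\Sigma)-\chi(D)\big)=-2\eps_j$.
\end{Pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Forms of different divisibilities}

Give $\T^4=\C^2/\Z[i]^2$ the co-ordinates $z_1=x+iy$ and $z_2=s+it$. The Kummer
surface $Y$ is the minimal resolution of $\T^4/\pm1$, in which each of sixteen
cones on $\R\mathbb{P}^3$ is replaced by a disc bundle over $\sss^2$. It is a
$K3$ surface: it is simply connected, and $dz_1\wedge dz_2$ induces a nowhere
vanishing holomorphic $2$-form $\Omega$ on it (see \cite{BHPV}).

For $\lambda\in\C^*$ the closed form $\re(\lambda\Omega)$ has square
$\frac12|\lambda|^2\,\Omega\wedge\overline\Omega>0$, so it is symplectic. Its
first Chern class is independent of $\lambda$, because $\C^*$ is connected,
and changes sign under $\lambda\mapsto-\lambda$. As $H^2(Y;\Z)$ is
torsion-free, this class is zero.

The region $\frac18\leq t\leq\frac38$ of $\T^4$ embeds in $Y$ as a \emph{neck}
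$\T^3\times[\frac18,\frac38]$. The rest of $Y$ consists of two \emph{ends},
which come from the regions $|t|\leq\frac18$ and $|t-\frac12|\leq\frac18$. Let
$A,B\in H_2(Y;\Z)$ be the classes of the oriented $(x,s)$-torus and
$(y,s)$-torus in the neck.

\begin{Stmt}{Lemma}\label{ends}
Each co-ordinate circle in the boundary of an end is null-homotopic in that
end. The class $A+\ell B$ is primitive for every $\ell\in\Z$.
\end{Stmt}

\begin{Pf}
The cones and the disc bundles are simply connected, so by van Kampen's
theorem we may check the first claim before resolving. Translate the circle,
within the given region of $\T^4$, until it passes through a fixed point of
$-1$. The involution now acts on the circle as a reflection, so the map from
the circle to the quotient factors through an interval.

In particular, the annulus $\{x=s=0\}$ in the neck can be capped off in the
two ends to give a $2$-cycle. This cycle meets the representative
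$\{y=0,\,t=\frac14\}$ of $A$ once, transversely, and misses the representative
$\{x=\frac12,\,t=\frac14\}$ of $B$. Its intersection number with $A+\ell B$ is
therefore $\pm1$.
\end{Pf}

\noindent Fix $n$, put $N=2\cdot n!$, and choose distinct levels
$t_1,\ldots,t_{2n}\in(\frac18,\frac38)$. The neck contains the disjoint tori
$$T_j=\{\,y=jNx,\ t=t_j\,\},\qquad [T_j]=A+jNB\qquad(1\leq j\leq2n).$$
For small $\kappa>0$ they have disjoint tubular neighbourhoods in the interior
of the neck, parametrised by $(u,v)\in\T^2=\R^2/\Z^2$ and $a+ib\in D$ through
$$z_1=(1+ijN)(u+i\kappa a),\qquad z_2=v+i(t_j-\kappa b).$$
These parametrisations preserve orientation, and they give
$$\Omega|_{T_j}=(1+ijN)\,du\wedge dv,\qquad
\Omega|_{D_j}=(1+ijN)\,\kappa^2\,da\wedge db.\eqno(*)$$
Let $X$ be the trefoil surgery of $Y$ along these $2n$ tori.

\begin{Stmt}{Lemma}\label{simply}
The manifold $X$ is simply connected, and $q:X\to Y$ is a homotopy
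equivalence.
\end{Stmt}

\begin{Pf}
The knot meridians in $\partial W_j$ are the $v$-circles, and these are
$s$-circles in the neck. The complement of the open tubular neighbourhoods in
the neck is the product of the $s$-circle with a connected three-manifold.
So each meridian slides to an end, where it contracts by (\ref{ends}). Since a
meridian normally generates $\pi_1(E)$, each copy of $\pi_1(E)$ maps trivially
to $\pi_1(X)$.

The map $q_*:\pi_1(W)\to\pi_1(\T^2\times D)$ is onto, with kernel
$\pi_1(\Sigma)\subset\pi_1(E)$. By van Kampen's theorem, $\pi_1(Y)$ is obtained
from $\pi_1(X)$ by killing the images of these kernels. They are already
trivial, so $\pi_1(X)\cong\pi_1(Y)=1$.

Finally $\chi(W)=0=\chi(\T^2\times D)$, so $b_2(X)=b_2(Y)$. The split injection
$q^*$ is then an isomorphism on cohomology, and Whitehead's theorem applies.
\end{Pf}

\begin{Pf}[Proof of Theorem (\ref{main})]
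For $1\leq k\leq n$ put $\lambda_k=N(n+k+\frac12)+i$. Then
$$\re\big(\lambda_k(1+ijN)\big)\ =\ N\big(n+k+\tfrac12-j\big).$$
By $(*)$, the form $\re(\lambda_k\Omega)$ satisfies the hypothesis of
(\ref{surgery}), with $\eps_j=+1$ for $j\leq n+k$ and $\eps_j=-1$ for the other
$n-k$ tori. So for small $\delta>0$
$$\omega_k\ =\ q^*\re(\lambda_k\Omega)
+\delta\sum_{j\leq n+k}\eta_j-\delta\sum_{j>n+k}\eta_j$$
is a symplectic form on $X$ inducing the given orientation. We have
$\sum_j\eps_j=2k$, and $2k$ divides $N$. Hence
$$c_1(\omega_k)\ =\ -2\,q^*\Big(2kA+N\sum_j j\eps_j\,B\Big)
\ =\ -4k\;q^*(A+\ell_kB)$$
for some integer $\ell_k$. The class $A+\ell_kB$ is primitive by (\ref{ends}),
and $q^*$ preserves divisibility, so $c_1(\omega_k)$ has divisibility exactly
$4k$. The statements about the topology of $X$ are (\ref{simply}).
\end{Pf}

\noindent For example, when $n=2$ the four tori lie in the classes $A+4B$,
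$A+8B$, $A+12B$ and $A+16B$. The signs $(+,+,+,-)$ and $(+,+,+,+)$ give
$c_1(\omega_1)=-4\,q^*(A+4B)$ and $c_1(\omega_2)=-8\,q^*(A+10B)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
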